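# Theory of Networked Minority Games beyond the Anti-Persistent Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean success rate in the Minority Game on a random network, where each agent plays the best-scoring strategy in her neighborhood. The existing theory assumes anti-persistent outcomes and is confined to small memory $m$. For $N$ agents, connectivity $p$ with $\ln N\ll Np\ll N$, and random histories, we prove that this theory is asymptotically exact for $2^m\ll\ln(Np)/p$ and fails for $2^m\gg\ln(Np)/p$. In the second regime the success rate settles at $1/2-\sqrt{p/4\pi}$, however large the memory and however long the game. We also find the success rate as a function of degree. At large $m$ the same laws are proved for real histories that are reset at exponentially long intervals.

PACS Nos.: 02.50.Le, 05.40.-a, 89.75.Hc

## I. INTRODUCTION

Adaptive agents competing for a scarce resource are a standard setting for the study of complex systems. The simplest examples are Arthur's bar problem [1] and its binary version, the Minority Game (MG) [2]. In the MG, $N$ agents repeatedly choose between two options, and the smaller group wins. Their strategies respond to the last $m$ outcomes. For small $m$ the agents form large crowds and do badly. When $2^m$ is comparable to $N$, they can outperform coin-tossers [3].

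Gourley *et al.* [4] placed the agents on a random network of connectivity $p$ and let each use the best strategy in her neighborhood. Lo, Chan, Hui and Johnson [5] derived the success rate in this model by following the pattern of strategy rankings. Their theory assumes anti-persistence: the outcome reverses on every second occurrence of a history. It agrees with simulations at $m=1,2$, and it has been carried over to a related model [6]. It does not say at which $m$ the assumption fails, or what happens afterwards.

Large memories were left aside in Ref. [4], and have been explored by simulation for this and related imitation rules [7]. The replica and generating-functional solutions [8] concern agents who use only their own strategies. The crowd-anticrowd theory [9] writes the variance of the attendance as a sum of squared net crowd sizes. With the crowd sizes of Ref. [4], this suggests the second line of Eq. (1) below. However, it treats the ranking as uncorrelated with the current predictions, although the same predictions produce the ranking. We know of no work that controls this correlation in the networked game.

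Here we do so by proving estimates that hold for all rankings at once. For $\ln N\ll Np\ll N$ and random histories [10], the long-run mean success rate obeys

$$
\frac12-\langle w\rangle\simeq
\begin{cases}
\rho/4, & 2^m\ll \ln(Np)/p,\\[2pt]
\sqrt{p/4\pi}, & 2^m\gg \ln(Np)/p.
\end{cases}\tag{1}
$$

The number $\rho\in(0,1]$ solves $I(\rho)=\min\{2^{1-m}\ln(Np),\ln2\}$, where

$$
I(u)=\tfrac{1+u}{2}\ln(1+u)+\tfrac{1-u}{2}\ln(1-u).\tag{2}
$$

The first line proves the prediction of Ref. [5] in this limit, and the second replaces it. To any prescribed relative accuracy, the two lines cover all but a bounded number of values of $m$. For real histories we obtain both ends of this range, with the restrictions stated in Secs. V C and VI C.

Section II defines the game. Section III counts the agents using each strategy, and Sec. IV shows that ties become rare. Section V gives the success rate at large memory and its dependence on degree. Section VI treats small memory, and Sec. VII discusses the limits of the results.

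## II. THE NETWORKED MINORITY GAME

An odd number $N$ of agents each hold a fixed number $s$ of strategies. We label the strategies by $b=1,\dots,Ns$, counting identical copies separately. Strategy $b$ prescribes an action $a_b^\mu=\pm1$ for each of the $P=2^m$ histories $\mu$. These entries are independent fair signs. We call $a^\mu=(a_b^\mu)_b$ a *column*.

Agent $i$ consults herself and, with probability $p_i$, each other agent. We treat two ensembles together. One is the undirected random graph of Refs. [4,5], with $p_i=p$. The other has independent directed links with $p/K\le p_i\le Kp$, where $K$ is fixed. An agent *sees* the strategies of all those she consults. At each step she independently picks one of the highest-scoring strategies she sees, uniformly at random.

For a set $G$ of agents, the *load* $y^G_b$ is the number of its members using strategy $b$. We write $y$ for the load of the whole population. The attendance, outcome and score vector obey

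$$
A_t=y\cdot a^{\mu_t},\qquad \eta_t=-\operatorname{sgn}A_t,\qquad U(t+1)=U(t)+\eta_ta^{\mu_t},\qquad U(0)=0 .
$$

With *real* histories, $\mu_t$ is the string of the last $m$ outcomes, starting from a uniformly random string. With *random* histories, the $\mu_t$ are independent and uniform.

A *group* is a set $G$ chosen in advance, with $|G|\ge\gamma N$ for a fixed $\gamma>0$. Its success rate $w_G$ over $T$ steps is given by

$$
\frac12-w_G=\frac{1}{2|G|T}\sum_{t<T}\mathbb E\big[\,y^G\cdot a^{\mu_t}\operatorname{sgn}A_t\big].\tag{3}
$$

The average is over histories and coin tosses, with the network and strategies held fixed. We call this quantity the *deficit*.

Throughout, $N\to\infty$ with

$$
d=Np,\qquad L=\ln d,\qquad \ln N\ll d\ll N .
$$

Here $f\ll g$ means $f/g\to0$, and $f\simeq g$ means $f/g\to1$. "With high probability" (w.h.p.) refers to the network and the strategies. Constants $C,C_0$ depend only on $s,K,\gamma$. A statement for $T\gg f$ holds uniformly over $T\ge T_0$, for any $T_0\gg f$. It therefore includes the limit $T\to\infty$ taken first.

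## III. NUMBER OF AGENTS USING EACH STRATEGY

### A. Loads for a given ranking

List the agents in any order. Let $Y_r^G$ count the members of $G$ for whom the $r$th agent is the first one on the list that they consult. The counting argument of Refs. [4,5] suggests the value

$$
\bar Y^G_r=\sum_{i\in G}p_i(1-p_i)^{r-1}.
$$

We need this to hold even when the order depends on the network.

**Lemma 1.** *W.h.p., every strategy is seen by at most $C_0d$ agents, every agent consults at least $d/2K$ agents, and*

$$
\max_{\text{orders}}\ \sum_r|Y_r^G-\bar Y_r^G|=o(N).\tag{4}
$$

*Proof.* The first two claims follow from Chernoff's bound and $d\gg\ln N$.

For Eq. (4), fix $\lambda,\varepsilon>0$ and the first $R=\lceil\lambda/p\rceil=o(N)$ agents on the list. The other members of $G$ fall independently into $R+1$ classes, according to the first of these agents that they consult, if any. For each of the $2^{R+1}$ choices of signs, the signed sum of the deviations of the class sizes exceeds $\varepsilon N$ with probability at most $e^{-\varepsilon^2N/2}$, by Hoeffding's inequality.

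There are at most $N^R$ choices of the first $R$ agents, and $R\ln(2N)=o(N)$. So w.h.p. the total deviation is at most $\varepsilon N$ for all of them. The sums of $Y^G_r$ and of $\bar Y^G_r$ over $r>R$ are then at most $N[e^{-\lambda/K}+\varepsilon+o(1)]$. Now let $\varepsilon\to0$ and $\lambda\to\infty$. ∎

In particular, given any set of $\gg1/p$ strategies, all but $o(N)$ agents see one of them.

Let $\tau$ be the fraction of agents who see more than one strategy with their highest score. If ties were broken by label, the nonzero loads would be the $Y_r^G$, with the agents ordered by their own best strategies. The actual load differs from this one by at most $2N\tau$ in $\ell^1$ norm, and all entries are $O(d)$. Using $\|v\|_2^2\le\|v\|_1\|v\|_\infty$ and summing the geometric series in $\sum_r\bar Y_r\bar Y_r^G$, we obtain

$$
y\cdot y^G=D_G+\big[O(\sqrt\tau)+o(1)\big]N^2p,\qquad
D_G=\sum_{i\in G}\sum_{j=1}^N\frac{p_ip_j}{p_i+p_j}.\tag{5}
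$$

We write $D$ for $D_G$ when $G$ is the whole population. Both are of order $N^2p$.

### B. Attendance for a given load

Every load lies in the set

$$
\mathcal Y=\{y\in\mathbb R^{Ns}:\ \|y\|_1\le2N,\ \|y\|_\infty\le2C_0d\},
$$

on which $\|y\|_2=O(N\sqrt p)$. For a law $\nu$ on columns $c\in\{\pm1\}^{Ns}$, put $F_\nu(y)=\mathbb E_\nu|y\cdot c|$. The next estimate adapts a standard argument from compressed sensing [11].

**Lemma 2.** *If $c_1,\dots,c_n$ are independent with law $\nu$, then*

$$
\mathbb E\sup_{y\in\mathcal Y}\Big|\frac1n\sum_{t=1}^n|y\cdot c_t|-F_\nu(y)\Big|\le CN\sqrt{L/n}.\tag{6}
$$

*Proof.* By the symmetrization and contraction inequalities [12], the left side is at most $(4/n)\,\mathbb E\sup_{\mathcal Y}|y\cdot Z|$. Here $Z=\sum_t\epsilon_tc_t$, with independent fair signs $\epsilon_t$. Each $Z_b$ is a sum of $n$ independent fair signs. For $z=\sqrt{2nL}$ we have

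$$
|y\cdot Z|\le2Nz+2C_0d\sum_b(|Z_b|-z)_+,\qquad
\mathbb E(|Z_b|-z)_+\le\frac{2n}{z}e^{-z^2/2n}=\frac{2n}{zd}.
$$

Together these give Eq. (6). ∎

Call $\nu$ *regular* if

$$
\sup_{y\in\mathcal Y}\big|F_\nu(y)-\sqrt{2/\pi}\,\|y\|_2\big|=o(N\sqrt p),\qquad
\mathbb E_\nu[c_bc_{b'}]\le\tfrac12\quad(b\ne b').\tag{7}
$$

The uniform law is regular. Indeed, a standardized sum of independent centered variables is within Wasserstein distance $\sum_b\mathbb E|X_b|^3$ of a standard Gaussian, where the $X_b$ are its summands [13]. The error in Eq. (7) is therefore at most $\|y\|_\infty=O(Np)$.

If $P\gg L/p$, the empirical law of the $P$ columns is also regular w.h.p. The first condition follows from Lemma 2 with $n=P$. The second fails with probability at most $(Ns)^2e^{-P/8}$, which tends to zero because $L/p\ge\ln N$.

## IV. TIES AMONG THE STRATEGIES

Ties dominate the dynamics at small memory [5]. We now show that they are rare at large memory.

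Consider the *column game*, in which each step uses a new column $c_t$ drawn independently from $\nu$. The game with random histories is the column game for the empirical law.

**Lemma 3.** *For regular $\nu$ and any initial scores,*

$$
\frac1T\sum_{t<T}\mathbb E\tau_t\le C\big(\sqrt p+\sqrt{L/T}\big).\tag{8}
$$

*Proof.* The argument is a discrete analogue of the local-time formula for ranked processes [14]. Let $\Phi(t)=y(t)\cdot U(t)$ be the sum, over agents, of the highest score each one sees.

Suppose agent $i$ uses $b_i$. Let $b_i'$ be another strategy tied with it that she sees, or $b_i$ itself if there is none. Her highest score changes by at least

$$
\max(\eta c_{b_i},\eta c_{b_i'})=\tfrac12\eta\,(c_{b_i}+c_{b_i'})+\tfrac12(1-c_{b_i}c_{b_i'}).
$$

The choices $b_i'$ also define a load in $\mathcal Y$. Summing over agents and averaging over the column, Eq. (7) gives

$$
\mathbb E[\Phi(t+1)-\Phi(t)]\ge\tfrac14N\,\mathbb E\tau_t-CN\sqrt p .
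$$

On the other hand, $\Phi(0)\ge y(T)\cdot U(0)$, because every agent sees at time $0$ the strategy that she uses at time $T$. Hence

$$
\Phi(T)-\Phi(0)\le y(T)\cdot\sum_{t<T}\eta_tc_t\le\sup_{y\in\mathcal Y}\sum_{t<T}|y\cdot c_t|.
$$

By Lemma 2, the mean of the right side is at most $CNT(\sqrt p+\sqrt{L/T})$. Comparing the two bounds proves Eq. (8). ∎

## V. APPLICATION: SUCCESS RATE AT LARGE MEMORY

### A. Random histories

**Theorem 1.** *Let the histories be random, $P\gg L/p$ and $T\gg L$. Then w.h.p.*

$$
\frac12-w_G\simeq\frac{D_G}{|G|\sqrt{2\pi D}}.\tag{9}
$$

*The same holds in every regular column game, uniformly in the initial scores.*

*Proof.* Given the loads, the summand in Eq. (3) is $g=\mathbb E_\nu[y^G\cdot c\,\operatorname{sgn}(y\cdot c)]$. By convexity of the absolute value, for $0<\varepsilon<1$,

$$
\frac{F_\nu(y)-F_\nu(y-\varepsilon y^G)}{\varepsilon}\le g\le\frac{F_\nu(y+\varepsilon y^G)-F_\nu(y)}{\varepsilon}.
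$$

By Lemma 3 and Markov's inequality, $\tau_t=o(1)$ on all but an expected fraction $o(1)$ of the steps. On these steps Eq. (5) gives $\|y\|_2^2\simeq D$ and $y\cdot y^G\simeq D_G$. Inserting Eq. (7) and expanding the norms, we find

$$
g=\sqrt{2/\pi}\,\frac{D_G}{\sqrt D}+\big[O(\varepsilon)+o(1)/\varepsilon\big]N\sqrt p .
$$

Let $\varepsilon\to0$ slowly. On the remaining steps $|g|\le F_\nu(y^G)=O(N\sqrt p)$, so they are negligible. ∎

For the undirected random graph, $D=N^2p/2$. Equation (9) then gives the second line of Eq. (1).

### B. Agents with degree $k$

In the directed ensemble, agent $i$ has expected degree $k_i=Np_i$. Define

$$
h(k)=\frac1N\sum_j\frac{k\,k_j}{k+k_j},\qquad \langle h\rangle=\frac1N\sum_ih(k_i).
$$

For a group of agents with expected degree $k$, Eq. (9) becomes

$$
\frac12-\langle w(k)\rangle\simeq\frac{h(k)}{\sqrt{2\pi N\langle h\rangle}}.\tag{10}
$$

If nearly all other agents have degree $d$, the right side approaches $\sqrt{p/\pi}\;k/(k+d)$. The cost of consulting more agents thus saturates at twice the population's deficit. In the theory of Ref. [5], $\langle w(k)\rangle$ is independent of the degrees of the other agents. At large memory this is no longer so.

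### C. Real histories

Real and random histories need not give the same results [15]. To treat real histories over arbitrarily long times, we divide time into blocks of $B$ steps. At the start of each block the history is reset to a uniformly random string, while the scores are kept. Within a block the history is real. The first block is thus the unmodified game of Ref. [5].

**Theorem 2.** *Suppose that*

$$
B\gg L,\qquad NB^2\ln(NB)\ll p^{3/2}P.\tag{11}
$$

*Then w.h.p. Eq. (9) holds, uniformly over all $T$ that are multiples of $B$.*

For example, one may take $B=\lfloor2^{m/3}\rfloor$ whenever $2^m\ge N^8$.

*Proof.* Fix a network as in Lemma 1. Let $X\in[-\frac12,\frac12]$ be the realized deficit of $G$ in one block. Let $f(U)$ be its mean, for fixed strategies, when the block starts from scores $U$. Let $f_0(U)$ be the corresponding mean in the column game with uniform $\nu$. By Theorem 1, it suffices to show that w.h.p. $\sup_U|f(U)-f_0(U)|=o(\sqrt p)$.

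A block depends on $U$ only through the order of the scores and the consecutive gaps, capped at $2B+1$. There are therefore at most $e^\Gamma$ inequivalent $U$, where $\Gamma=Ns\ln[Ns(2B+2)]$.

Fix $U$ and play $n$ blocks from it, with the same strategies but independent initial histories and coin tosses. Reveal each column only when its history first occurs. Until a block meets a history that has already occurred, it can be coupled exactly to the uniform column game.

In that game the outcomes are independent fair signs, since reversing a column reverses the outcome. Each history formed from them is uniform. Any two of these histories coincide with probability $1/P$, even if they overlap. Given the earlier blocks, the coupling therefore fails with probability at most $\zeta=nB^2/P$. So the conditional mean of each $X_j$ is within $\zeta$ of $f_0$.

Jensen's inequality for fixed strategies, followed by Hoeffding's lemma for successive blocks, gives for real $\lambda$

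$$
\mathbb E\,e^{\lambda n(f-f_0)}\le\mathbb E\,e^{\lambda\sum_j(X_j-f_0)}\le e^{n(|\lambda|\zeta+\lambda^2/8)} .
$$

Here the average includes the strategies. Hence $\Pr(|f-f_0|>\zeta+\varepsilon)\le2e^{-2n\varepsilon^2}$. Taking $n=\lceil\Gamma/\varepsilon^2\rceil$ and summing over $U$, the failure probability is at most $2e^{-\Gamma}$. By Eq. (11), we can let $\varepsilon/\sqrt p\to0$ so slowly that $\zeta=o(\sqrt p)$. ∎

The coupling with $n=1$ also shows that the unmodified game, averaged over strategies, obeys Eq. (9) whenever $L\ll T\ll p^{1/4}2^{m/2}$.

## VI. SUCCESS RATE AT SMALL MEMORY

We now take $P\ll L/p$. Here anti-persistence need not hold at every step, and we must show that its failures do not accumulate.

### A. Mean action of a group

Let $x_\mu$ be the sum of the past outcomes that followed history $\mu$, so that $U_b=a_b\cdot x$. Let $\kappa$ be the number of nonzero entries of $x$. Write $u^G_\mu=y^G\cdot a^\mu/|G|$ for the mean action of $G$, and $u_\mu$ for that of the population. Anti-persistence fails on the set

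$$
W=\{\mu:\ x_\mu u_\mu<0\}.
$$

For a vector $v$, put $I(v)=\sum_\mu I(v_\mu)$, so that $I(v)\ge\|v\|_2^2/2$. The function $\tanh$ acts entrywise.

**Lemma 4.** *Fix a small $\delta>0$. W.h.p. the following hold for every $x\in\mathbb Z^P$ and, except where averaged, for every result of the coin tosses.*

*(i) $I(u^H)\le(1+\delta)L$ for every set $H$ of at least $\delta\gamma N$ agents.*

*(ii) If $\kappa\ln2\le(1-\delta)L$, then $u_\mu^G=\operatorname{sgn}x_\mu+o(1)$ wherever $x_\mu\ne0$, and $W$ is empty. If also $P=O(L)$, then $\mathbb E|u^G_\mu|=o(1)$ wherever $x_\mu=0$.*

*(iii) Otherwise, define $\beta>0$ by $I(\tanh\beta x)=(1-\delta)L$, and put $z_\mu=\beta|x_\mu|$. Then*

$$
\|u^G-\tanh\beta x\|_2^2\le C\delta L,\qquad \sum_{\mu\in W}\min(z_\mu^2,z_\mu)\le C\delta L.\tag{12}
$$

*Proof of (i).* Let $n=\lfloor\delta\gamma N/C_0d\rfloor$, which is of order $1/p$. The probability vector $y^H/|H|$ has entries at most $1/n$. It is therefore a mixture of uniform distributions on sets of $n$ strategies. Since $I$ is convex, it suffices to consider these.

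The mean $v$ of $n$ fair signs satisfies $\Pr[nI(v)>z]\le2e^{-z}$, so $\mathbb Ee^{(1-\delta/2)nI(v)}\le4/\delta$. The probability that some set of $n$ strategies violates (i) is thus at most

$$
\binom{Ns}{n}(4/\delta)^P\,e^{-(1+\delta/4)nL}.
$$

This tends to zero, because $\ln\binom{Ns}{n}\le n[L+O(1)]$ and $P=o(nL)$.

*Proof of (ii).* We use the Vapnik–Chervonenkis relative deviation inequality [16] for half-spaces in $\mathbb R^P$. For $M=Ns$ independent samples, the chance that some half-space of probability $q$ has empirical frequency below $q-\varepsilon\sqrt q$ is at most

$$
4\Big(\frac{2eM}{P+1}\Big)^{P+1}e^{-M\varepsilon^2/4}.
$$

Take $q_0=d^{-1+\delta/2}$ and $\varepsilon=\sqrt{q_0}/2$. The prefactor is $e^{O(L^2/p)}$, whereas $Mq_0=sd^{\delta/2}/p$. So w.h.p. every half-space of probability at least $q_0$ contains $\gg1/p$ strategies. Lemma 1 then gives:

(∗) *If a uniformly random strategy satisfies $a\cdot x\ge\theta$ with probability at least $q_0$, then all but $o(N)$ agents use a strategy with score at least $\theta$.*

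The choice $\theta=\|x\|_1$ has probability $2^{-\kappa}\ge q_0$. This proves the first claim.

For the second, consider the patterns that prescribe signs on at most $(1-\delta)L/\ln2+1$ histories. There are at most $3^P=d^{O(1)}$ of them. Given the network, the number of strategies that an agent sees and that match a pattern is binomial, with mean at least $d^\delta/C$. Its relative deviation exceeds $d^{-\delta/3}$ with probability at most $2\exp(-d^{\delta/3}/C)$. Hence w.h.p. only $o(N)$ agents have such a deviation for any pattern.

Every other agent chooses among strategies that agree with $\operatorname{sgn}x$ on its support. These split evenly, up to a fraction $o(1)$, at each other history. The coin tosses are independent, so $\mathbb E|u^G_\mu|\le o(1)+|G|^{-1/2}$.

*Proof of (iii).* Put $\Lambda=\sum_\mu\ln\cosh z_\mu$, and tilt the uniform law of a strategy $a$ by the factor $e^{\beta a\cdot x-\Lambda}$. Under the tilted law, $\beta a\cdot x$ has mean $\Lambda+(1-\delta)L$ and variance

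$$
\sum_\mu z_\mu^2\operatorname{sech}^2z_\mu\le\sum_\mu\tanh^2z_\mu\le2L .
$$

By Chebyshev's inequality, it lies within $2\sqrt L$ of this mean with tilted probability at least $1/2$. Under the uniform law, the event

$$
\beta a\cdot x\ge\Lambda+(1-\delta)L-2\sqrt L\tag{13}
$$

therefore has probability at least $\frac12e^{-(1-\delta)L-2\sqrt L}\ge q_0$. By (∗), all but $o(N)$ agents use a strategy satisfying Eq. (13).

Remove from $G$ a set of $\lceil\delta|G|\rceil$ agents containing the exceptions. Let $v$ be the mean action of the rest, and put $\xi=u^G-v$. Then $\|\xi\|_\infty\le3\delta$, and (i) applied to both parts gives $\|\xi\|_2^2\le C\delta^2L$. By (i) and Eq. (13),

$$
\sum_\mu\big[I(v_\mu)-\beta x_\mu v_\mu+\ln\cosh z_\mu\big]\le3\delta L .
$$

Each term is the relative entropy between two $\pm1$ variables with means $v_\mu$ and $\tanh\beta x_\mu$. By Pinsker's inequality it is at least $(v_\mu-\tanh\beta x_\mu)^2/2$. This proves the first bound in Eq. (12).

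Now let $G$ be the whole population. For $\mu\in W$, the term is at least

$$
\ln\cosh z_\mu-z_\mu|\xi_\mu|\ge0.2\min(z_\mu^2,z_\mu)-2\xi_\mu^2 .
$$

Here we used $\ln\cosh z\ge0.4\min(z^2,z)$ and $|\xi_\mu|\le0.2$. Summing over $W$ proves the second bound. ∎

### B. Anti-persistence on average

Take random histories and $P>L$. Number the histories so that $|x_1|\ge|x_2|\ge\cdots$, and define

$$
J=\lceil\delta L\rceil,\qquad \omega_j=\min(j/J,1),\qquad S=\sum_j\omega_j(|x_j|-1)_+^2 .
$$

The weights discount the few largest entries, which Eq. (12) controls only weakly.

**Lemma 5.** *W.h.p., $T^{-1}\sum_{t<T}\mathbb ES_t\le C\sqrt\delta\,P$ for every $T$.*

*Proof.* We first show that

$$
\sum_{j\in W}\omega_jx_j^2\le C\sqrt\delta\sum_j\omega_jx_j^2.\tag{14}
$$

In case (ii), $W$ is empty. In case (iii), put $Q=\sum_j\omega_jz_j^2$. Since $I(\tanh z)\le\min(z^2/2,\ln2)$, we have $Q\ge2[(1-\delta)L-J\ln2]\ge L$.

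For $j\le J$ we also have $Q\ge z_j^2j^2/2J$. Hence $\omega_jz_j\le\sqrt{2Q/J}$ for these $j$, and by monotonicity of $z_j$ for all $j$. Equation (12) now gives

$$
\sum_{j\in W}\omega_jz_j^2\le C\delta L\max\big(1,\sqrt{2Q/J}\big)\le C\sqrt\delta\,Q,
$$

which is Eq. (14).

Next let $\Psi(0)=0$ and $\Psi(n+1)=\Psi(n)+n^2$, and put $V=\sum_j\omega_j\Psi(|x_j|)$. By the rearrangement inequality, this assignment of the weights to the entries minimizes the sum. The change of $V$ in one step is therefore at most the change computed with the old assignment.

That change is $\omega_jx_j^2$ if the current history $j$ lies in $W$, and $-\omega_j(|x_j|-1)_+^2$ otherwise. Averaging over $j$, and using Eq. (14) with $\sum_j\omega_jx_j^2\le2S+2P$, we obtain for small $\delta$

$$
P\,\mathbb E[\Delta V\mid x,y]\le-S+2\sum_{j\in W}\omega_jx_j^2\le-\tfrac12S+C\sqrt\delta\,P .
$$

Since $V\ge0$ and $V=0$ initially, summing over time proves the lemma. ∎

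### C. Mean success rate

**Theorem 3.** *Let the histories be random, $P\ll L/p$ and $T\gg P$. Then w.h.p. $\frac12-w_G\simeq\rho/4$. If $P\le L$, this also holds for real histories without resets.*

*Proof.* Let $\delta\to0$ so slowly that Lemmas 4 and 5 still hold w.h.p.

If $P\le L$, then $\rho=1$ and every state falls under case (ii). Visits to each history alternate between $x_\mu=0$, with deficit $o(1)$, and $x_\mu=\pm1$, with deficit $\frac12-o(1)$. The mean is $\frac14+o(1)$ for either kind of history.

Suppose now that $P>L$. Each step changes the parity of one uniformly chosen entry, so

$$
\mathbb E\Big(\sum_\mu(-1)^{x_\mu}\Big)^2=P+P(P-1)(1-4/P)^t .
$$

Combine this with Lemma 5. On all but an expected fraction $o(1)$ of the steps, $S=o(P)$ and the number of odd entries is $P/2+o(P)$.

Consider such a step. Put $\sigma_\mu=\operatorname{sgn}x_\mu$ if $x_\mu$ is odd, and $\sigma_\mu=0$ otherwise. Outside the $J=o(L)$ largest entries, $\sum_\mu(x_\mu-\sigma_\mu)^2\le4S=o(P)$. We claim that

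$$
\frac1P\sum_\mu\mathbb E\,|u^G_\mu-\rho\sigma_\mu|=o(\rho),\tag{15}
$$

where the average is over the coin tosses. By passing to subsequences, it suffices to treat two ranges of $P$.

If $P\gg L$, case (iii) applies. The definition of $\beta$ gives

$$
\big[\tfrac P2+o(P)\big]I(\tanh\beta)\le(1-\delta)L\le J\ln2+\tfrac12\beta^2\big[\tfrac P2+o(P)\big].
$$

Hence $\beta\simeq2\sqrt{L/P}\simeq\rho$, and $\|\tanh\beta x-\rho\sigma\|_2=o(\sqrt L)$. Equation (15) follows from Eq. (12) and the Cauchy–Schwarz inequality.

If $P=O(L)$, then $\rho$ is bounded away from zero, and $x=\sigma$ on all but $o(P)$ entries. In case (iii) we have $I(\tanh\beta)=2L/P+o(1)$, so $\tanh\beta=\rho+o(1)$ and Eq. (12) applies again. In case (ii) we have $\rho=1-o(1)$, and Eq. (15) follows directly from Lemma 4.

Equation (15) also holds for the whole population. The deficit on such a step is therefore

$$
\frac1{2P}\sum_\mu\mathbb E[u^G_\mu\operatorname{sgn}u_\mu]=\frac{\rho}{2P}\sum_\mu|\sigma_\mu|+o(\rho)\simeq\frac\rho4 .
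$$

On the remaining steps it is $O(\min\{1,\sqrt{L/P}\})=O(\rho)$ by (i), so they are negligible. ∎

## VII. DISCUSSION

Let $f_n(\kappa)$ be the expected maximum of $n$ independent sums of $\kappa$ fair signs. The degree-resolved formula of Ref. [5] can be written as

$$
\frac12-\langle w(k)\rangle=\frac1{2P}\sum_{\kappa=0}^P\binom P\kappa2^{-P}f_{(k+1)s}(\kappa)+O(N^{-1/2}).\tag{16}
$$

For $P\ll L/p$ and $k\simeq d$, the usual large-deviation estimate of a maximum reduces this to $\rho/4$, in agreement with Theorem 3. For $P\gg L/p$, the bound $f_n(\kappa)\le\sqrt{2\kappa\ln n}$ makes it $o(\sqrt p)$. Theorems 1 and 2 show that Eq. (16) then underestimates the deficit by an unbounded factor. For random histories the breakdown occurs at $2^m\sim N\ln d/d$, far below the scale $2^m\sim N$ of the transition in the unconnected game.

The two regimes have a simple interpretation. Most agents follow one of about $1/p$ leading strategies. The bias that these strategies have learned produces an attendance of order $N\sqrt{L/P}$, while their small number produces a sampling noise of order $N\sqrt p$. Longer memory reduces only the first. Independent coin-tossers have deficit $(2\pi N)^{-1/2}$. Throughout the second regime, including $2^m\sim N$, the deficit on the undirected random graph is larger than this by the factor $\sqrt{Np/2}$.

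The results have three limits.

1. We have not found the success rate in the window $2^m\sim L/p$, where Lemma 2 gives only an upper bound of order $\sqrt p$ on the deficit.
2. For real histories without resets, the large-memory law is proved only up to the times given in Sec. V C. We make no claim for real histories with $L<P\ll L/p$.
3. The formulas are asymptotic and do not cover bounded mean degree or fixed $p$. We have not estimated the corrections at sizes such as $N=101$.
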